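\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\Mc}{\mathcal{M}_c}
\newcommand{\Leg}{\operatorname{Leg}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\lvec}[1]{\overleftarrow{#1}}
\newcommand{\rvec}[1]{\overrightarrow{#1}}
\newcommand{\pai}[2]{\langle #1, #2\rangle}

\begin{document}

\title[Long-time energy conservation in discrete nonholonomic mechanics]{Backward Error Analysis and Long-Time Energy Conservation for Discrete Nonholonomic Systems on Lie Groupoids}
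\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop the backward error analysis of the discrete Lagrange--d'Alembert equations on a Lie groupoid. Every such integrator has a modified energy whose rate of change is, to all orders in the step size $h$, the power of the constraint forces along the modified trajectories. These trajectories usually violate the constraints. We prove that for each discrete Lagrangian there is a discrete constraint submanifold, unique to all orders, for which they satisfy them. For analytic data it can be chosen so that the energy error stays of order $h$ (of order $h^2$ for symmetric discrete Lagrangians) over exponentially long times. No reversibility, integrability or invariant measure is assumed. The resulting methods inherit the symmetries of the discrete Lagrangian and of the distribution, and they are symplectic when the constraints are holonomic. As examples, we give an explicit solution of the standard midpoint scheme whose energy drifts linearly, and a second order scheme, with one force evaluation per step, whose drift is of arbitrarily high order.
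\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Discrete mechanics in the sense of Moser and Veselov \cite{MoVe} replaces a Lagrangian on $TQ$ by a function $L_d$ on $Q\times Q$ and the action integral by a sum. It extends to Lie groupoids, and so to reduced systems \cite{MMM,We}. The integrators obtained in this way are symplectic \cite{MaWe}, and backward error analysis explains their success. Up to an exponentially small error, an analytic symplectic method with step size $h$ is the flow of a nearby Hamiltonian system. It therefore nearly conserves the energy for times of order $e^{c/h}$ \cite{BeGi,HLW}.

McLachlan and Scovel \cite{McSc} asked what should replace symplectic integration for nonholonomic systems. The main candidate is the discrete Lagrange--d'Alembert principle of Cort\'es and Mart\'{\i}nez \cite{CoMa}, studied further in \cite{FeZe,McPe} and formulated on Lie groupoids by Iglesias, Marrero, Mart\'{\i}n de Diego and Mart\'{\i}nez \cite{IMMM}. Its data are a discrete Lagrangian $L_d$, the constraint distribution $\Dc$ and a discrete constraint submanifold $\Mc$. These methods often conserve the energy very well in experiments. Finding a backward error analysis that accounts for this is the first open problem listed in \cite{IMMM}; see also \cite{McPe}.

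The later evidence has been discouraging. Modin and Verdier \cite{MoVer} traced the good behavior on the usual test problems to reversible KAM theory, and produced problems on which all the discrete Lagrange--d'Alembert methods that they tried drift in energy. Positive results concern special systems or different schemes. Fedorov and Zenkov \cite{FeZe} found exact discrete energies for some systems on Lie groups. Energy can be conserved by varying the step size \cite{Co}, by discrete gradients \cite{CFHM} or, for certain invariant Lagrangians, by reflections \cite{FIM}. Garc\'{\i}a-Naranjo and Vermeeren \cite{GNV} treated systems that become Hamiltonian after a change of time. Jim\'enez and Scheurle \cite{JiSc} interpreted discretizations as flows of time-periodic perturbations. Anahory Simoes, Marrero and Mart\'{\i}n de Diego \cite{AMM} reproduced the exact flow by adding discrete forces to the principle. We know of no long-time energy estimate for the original principle, with a fixed step, that applies to general nonholonomic systems.

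In this paper we show that the principle does contain a mechanism for energy conservation, and that this mechanism is governed by $\Mc$. Any discrete nonholonomic system has a modified energy $\Et_h$ such that, to all orders in $h$,
\[
\frac{d}{dt}\Et_h=\pai{\lambda_h}{\sigma_h}
\]
along the modified flow. Here $\sigma_h$ is the velocity of the modified trajectory and $\lambda_h$ is the reaction force, which annihilates $\Dc$ (Theorem \ref{t:balance}). For the usual choices of $\Mc$ the modified trajectory slips, that is, $\sigma_h\notin\Dc$, and the reaction does work. We call $\Mc$ \emph{horizontal} if there is no slip. Our main results are that every discrete Lagrangian has a horizontal discrete constraint, unique to all orders (Theorem \ref{t:formal}), and that for analytic data it can be realized so that
\[
|H(\mu_k)-H(\mu_0)|\le C\big(h^p+kh\,e^{-c/h}\big)
\]
along discrete trajectories in a compact set (Theorem \ref{t:main}). In this estimate $H$ is the true energy, $\mu_k$ is the discrete momentum at step $k$, and $p=2$ for symmetric discrete Lagrangians, $p=1$ otherwise. When $\Dc$ is integrable the construction returns the usual symplectic integrator. So the classical theorem on symplectic methods extends to all nonholonomic systems, provided that the discrete constraint is adapted to the discrete Lagrangian.

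Some of our tools are borrowed. Inserting a smooth curve into the discrete action is the starting point of Vermeeren's modified Lagrangians \cite{Ve}. Hairer and Lubich \cite{HaLu} obtained modified energies of multistep methods by pairing the difference equation with the velocity of an interpolating curve. The exponential estimate uses an iteration on shrinking complex domains, as in \cite{BeGi,Ne}. The submanifold swept out by the exact nonholonomic flow appears in \cite{AMM,McPe}, and it is the first term of our iteration. The new step is to treat $\Mc$ as an unknown, determined together with the modified flow.

The paper is organized as follows. Section 2 fixes the notation and recalls the continuous and discrete equations. Section 3 contains the energy balance, the construction of horizontal constraints, the exponential estimate and the geometric properties of the resulting methods. Section 4 treats some examples:
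\begin{itemize}
\item[-] the midpoint constraint on the pair groupoid, for which we compute the slip and exhibit a solution with linear energy drift;
\item[-] a multistep constraint for the St\"ormer--Verlet method, which reduces the drift to $O(th^{2\nu})$, for any given $\nu$, with one force evaluation per step;
\item[-] the reduced systems of \cite{IMMM}, including the ball on a rotating table.
\end{itemize}
Section 5 lists some remaining questions.

\section{Nonholonomic Lagrangian Systems on Lie Algebroids and Lie Groupoids}

\subsection{Lie groupoids and Lie algebroids}
We use the conventions of \cite{IMMM}. Let $\Gamma\rightrightarrows M$ be a Lie groupoid with source $\alpha$, target $\beta$, identity section $\epsilon$ and inversion $i$. The product $gg'$ is defined when $\beta(g)=\alpha(g')$. The Lie algebroid $\tau:E_\Gamma\to M$ has fibers $\ker T_{\epsilon(x)}\alpha$ and anchor $\rho$. If $l_g$ and $r_g$ are the left and right translations, we write
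\[
\lvec{a}(g)=Tl_g(a),\quad a\in (E_\Gamma)_{\beta(g)},\qquad
\rvec{a}(g)=-T(r_g\circ i)(a),\quad a\in (E_\Gamma)_{\alpha(g)}.
\]
The reader may keep in mind the case $\Gamma=Q\times Q$, $E_\Gamma=TQ$.

Fix a \emph{retraction} $R$, that is, a diffeomorphism from a neighborhood of the zero section of $E_\Gamma$ onto a neighborhood of $\epsilon(M)$ with $\alpha\circ R=\tau$, $R(0_x)=\epsilon(x)$ and $\frac{d}{dt}R(ta)|_{t=0}=a$. Coordinates $x$ on $M$ and a local frame $\{e_i\}$, with $[\![e_i,e_j]\!]=C_{ij}^ke_k$, give coordinates $(x,y)$ on $E_\Gamma$ and coordinates $(x,u)\mapsto R(x,u)$ on $\Gamma$. In them,
\begin{equation}\label{inv}
\lvec{e_i}=\Lambda_i^j(x,u)\frac{\partial}{\partial u^j},\qquad
\rvec{e_i}=-\rho(e_i)+P_i^j(x,u)\frac{\partial}{\partial u^j},
\end{equation}
and $\Lambda(x,0)=P(x,0)=\mathrm{Id}$. We write $(\Lambda y)^j=\Lambda_i^jy^i$. Evaluating the relations $[\lvec{e_i},\lvec{e_j}]=C_{ij}^k\lvec{e_k}$ and $[\rvec{e_i},\lvec{e_j}]=0$ at $u=0$ gives
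\begin{equation}\label{struct}
\frac{\partial (P_i^k-\Lambda_i^k)}{\partial u^j}(x,0)=C_{ij}^k(x).
\end{equation}

Let $\Dc\subseteq E_\Gamma$ be a vector subbundle over $M$, with annihilator $\Dc^0$. Local frames will always be adapted to $\Dc$. For $U\subseteq\Dc$ open, a section of the prolongation $\mathcal{T}^{E_\Gamma}U$ is a pair $S=(\sigma,X)$, where $X$ is a vector field on $U$ and $\sigma:U\to E_\Gamma$ satisfies $\tau\circ\sigma=\tau$ and $T\tau\circ X=\rho\circ\sigma$. We denote the flow of $X$ by $\varphi_t$, and define $\gamma_t:U\to\Gamma$ by
\[
\frac{d}{dt}\gamma_t(z)=\lvec{\sigma(\varphi_tz)}(\gamma_t(z)),\qquad \gamma_0(z)=\epsilon(\tau(z)).
\]
Then $\beta\circ\gamma_t=\tau\circ\varphi_t$ and
\begin{equation}\label{cocycle}
\gamma_{t+s}(z)=\gamma_t(z)\,\gamma_s(\varphi_tz).
\end{equation}
If $\sigma$ is the inclusion of $U$ we identify $S$ with $X$ and call it a second order differential equation (SODE) on $U$. Locally a SODE reads $\dot x=\rho(x)y$, $\dot y=F(x,y)$, with $y$ and $F$ in $\Dc$. The difference of two SODEs is the vertical lift $Y^v$ of a fiber-preserving map $Y:U\to\Dc$.

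\subsection{Continuous nonholonomic systems}
Let $L:E_\Gamma\to\R$ be a Lagrangian with positive definite fiber Hessian, and let $W(z):(\Dc)_{\tau(z)}\to(\Dc)^*_{\tau(z)}$ be the restriction of this Hessian at $z\in\Dc$. The map
\[
\Leg:\Dc\to\Dc^*,\qquad \Leg(z)=\F L(z)_{|\Dc},
\]
is an open embedding. The energy is $E_L(z)=\pai{\F L(z)}{z}-L(z)$, and $H=E_L\circ\Leg^{-1}$. The force needed to sustain the motions of a SODE $X$ is the map $\lambda^0_X:U\to E_\Gamma^*$ with components
\begin{equation}\label{react0}
(\lambda_X^0)_i=\frac{d}{dt}\frac{\partial L}{\partial y^i}-\rho(e_i)L+C_{ij}^ky^j\frac{\partial L}{\partial y^k}.
\end{equation}
It satisfies $X(E_L)(z)=\pai{\lambda_X^0(z)}{z}$. The nonholonomic dynamics is the unique SODE $X_{nh}$ for which this force takes values in $\Dc^0$ (see \cite{CLMM}). We denote its reaction force by $\lambda_{nh}$.

\subsection{Discrete nonholonomic systems}
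From now on we work on relatively compact open sets and with $|h|$ small, and shrink these sets when a flow or an inverse is needed. The symbol $O(h^\infty)$ stands for a quantity that is smooth in all variables and has zero Taylor series in $h$ at $h=0$.

\begin{definition}
A \emph{discretization of $L$} is a family of discrete Lagrangians $L_d=L_d^h$, $h\ne0$, of the form
\[
L_d^h(R(ha))=h\,\mathcal{L}(a,h),
\]
where $\mathcal L$ is smooth near $E_\Gamma\times\{0\}$ and $\mathcal{L}(\cdot,0)=L$. It is \emph{symmetric} if $L_d^{-h}(g^{-1})=-L_d^h(g)$. We put $p=2$ if it is symmetric and $p=1$ otherwise.
\end{definition}

The discrete Legendre transformations $\F^\pm L_d:\Gamma\to E_\Gamma^*$ are given by $\pai{\F^+L_d(g)}{a}=\lvec{a}(g)(L_d)$ and $\pai{\F^-L_d(g)}{a}=\rvec{a}(g)(L_d)$. By \eqref{inv}, their components at $g=R(x,hy)$ are
\begin{equation}\label{fpm}
f_i^+(x,y,h)=\Lambda_i^j(x,hy)\frac{\partial\mathcal L}{\partial y^j},\qquad
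f_i^-(x,y,h)=P_i^j(x,hy)\frac{\partial\mathcal L}{\partial y^j}-h\,\rho(e_i)\mathcal L .
\end{equation}
Both are smooth in $h$ and equal $\partial L/\partial y^i$ at $h=0$. In particular, $L_d$ is regular on the sets that we consider. By \eqref{struct},
\begin{equation}\label{kappa}
f^--f^+=h\kappa,\qquad \kappa_i(x,y,0)=C_{ij}^ky^j\frac{\partial L}{\partial y^k}-\rho(e_i)L,
\end{equation}
with $\kappa$ smooth.

Let $\Mc\subseteq\Gamma$ be a submanifold with $\dim\Mc=\dim\Dc$. The discrete nonholonomic (or Lagrange--d'Alembert) equations of $(L_d,\Mc,\Dc)$ for a composable sequence $(g_k)$ are \cite{IMMM}
\begin{equation}\label{DLA}
\F^+L_d(g_k)_{|\Dc}=\F^-L_d(g_{k+1})_{|\Dc},\qquad g_k\in\Mc .
\end{equation}
The system is \emph{regular} if both maps $\Mc\to\Dc^*$ in \eqref{DLA} are local diffeomorphisms. The \emph{discrete momentum} is $\mu_k=\F^-L_d(g_k)_{|\Dc}\in\Dc^*$.

\begin{definition}
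A \emph{discrete constraint} for $\Dc$ is a family of submanifolds $\Mc^h=\iota_h(U)$, where $U\subseteq\Dc$ is open and $\iota_h(z)=R(h\,j(z,h))$ for a smooth map $j$ with values in $E_\Gamma$ such that $\tau(j(z,h))=\tau(z)$ and $j(z,0)=z$.
\end{definition}

For a discrete constraint, the maps
\[
N_h^\pm(z)=\F^\pm L_d(\iota_hz)_{|\Dc}
\]
are smooth in $(z,h)$ and equal $\Leg$ at $h=0$. Hence the system is regular for small $h$. In the variable $z$, its evolution operator is $\Phi_h=(N_h^-)^{-1}\circ N_h^+$. It is smooth in $h$, with $\Phi_0=\mathrm{id}$ and $\tau\circ\Phi_h=\beta\circ\iota_h$.

\section{Backward Error Analysis of Discrete Nonholonomic Lagrangian Systems}

\subsection{The discrete reaction force and the modified energy}
We first evaluate the discrete equations along the flow of an arbitrary section.

\begin{definition}
Let $S=(\sigma,X)$ be a section of $\mathcal{T}^{E_\Gamma}U$. Its \emph{discrete reaction force} $\lambda_S:U\to E_\Gamma^*$ and its \emph{modified energy} $\Et_S:U\to\R$ are
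\begin{align}
\lambda_S(z)&=\frac1h\Big(\F^-L_d(\gamma_hz)-\F^+L_d(\gamma_h\varphi_{-h}z)\Big),\label{lambda}\\
\Et_S(z)&=\frac1h\Big(\int_0^h\pai{\F^+L_d(\gamma_h\varphi_{t-h}z)}{\sigma(\varphi_tz)}\,dt-L_d(\gamma_hz)\Big).\label{energy}
\end{align}
\end{definition}

For fixed $z$ we use the notation
\[
a(t)=\sigma(\varphi_tz)=(x(t),y(t)),\qquad g(t)=\gamma_h(\varphi_tz)=R(h\,\xi(t)).
\]
By \eqref{cocycle}, $g(t)=\gamma_t(z)^{-1}\gamma_{t+h}(z)$. Therefore
\begin{equation}\label{gdot}
\dot g(t)=\lvec{a(t+h)}(g(t))-\rvec{a(t)}(g(t)).
\end{equation}

\begin{lemma}\label{l:noether}
For every section $S=(\sigma,X)$, we have $X(\Et_S)=\pai{\lambda_S}{\sigma}$.
\end{lemma}

\begin{proof}
Put $\pi(t)=\pai{\F^+L_d(g(t-h))}{a(t)}$. From \eqref{gdot} and \eqref{lambda},
\[
\frac{d}{dt}L_d(g(t))=\pi(t+h)-\pai{\F^-L_d(g(t))}{a(t)}
=\pi(t+h)-\pi(t)-h\pai{\lambda_S(\varphi_tz)}{a(t)}.
\]
Now differentiate $h\Et_S(\varphi_tz)=\int_t^{t+h}\pi(s)\,ds-L_d(g(t))$.
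\end{proof}

\begin{remark}\label{r:action}
The same computation shows that $-\lambda_S$ is the variational derivative of the action $h^{-1}\int L_d(\gamma(t)^{-1}\gamma(t+h))\,dt$, defined on curves in an $\alpha$-fiber. So the conditions $\sigma\in\Dc$ and $\lambda_S\in\Dc^0$ are the continuous Lagrange--d'Alembert equations for this action and the original distribution. Lemma \ref{l:noether} is Noether's identity for time translations.
\end{remark}

The next formula shows how $\lambda_S$ depends on $S$. It contains no negative power of $h$.

\begin{lemma}\label{l:local}
In local coordinates $\xi(t)=(x(t),\eta(1))$, where $\eta(s)$ solves
\begin{equation}\label{eta}
\eta'(s)=\Lambda(x(t),h\eta(s))\,y(t+hs),\qquad \eta(0)=0 .
\end{equation}
Moreover,
\begin{equation}\label{local}
\begin{aligned}
\lambda_S(z)={}&\int_0^1\!\!\int_0^1B(\xi(-hs),h)\,\dot y(hs'-hs)\,ds'\,ds\\
&+\int_0^1G\big(\xi(-hs),a(-hs),a(h-hs),h\big)\,ds+\kappa(\xi(-h),h).
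\end{aligned}
\end{equation}
The functions $B$, $G$ and $\kappa$ are smooth, analytic if the data are, and independent of $S$, and $B(\cdot,0)$ is the fiber Hessian of $L$. In particular, $\lambda_S$ and $\Et_S$ extend smoothly to $h=0$. For a SODE $X$ their values at $h=0$ are $\lambda_X^0$ and $E_L$.
\end{lemma}

\begin{proof}
Equation \eqref{eta} is the equation defining $\gamma_{hs}(\varphi_tz)=R(x(t),h\eta(s))$. Write $\xi(t)=(x(t),\bar y(t))$, $\Lambda(x,h\bar y)=\mathrm{Id}+h\Lambda_1(\xi,h)$ and $P(x,h\bar y)=\mathrm{Id}+hP_1(\xi,h)$. By \eqref{inv} and \eqref{gdot}, $\dot x=\rho(x)y$ and
\[
\dot{\bar y}(t)=\int_0^1\dot y(t+hs')\,ds'+\Lambda_1\,y(t+h)-P_1\,y(t).
\]
By \eqref{kappa},
\[
\lambda_S(z)=\frac{f^-(\xi(0),h)-f^-(\xi(-h),h)}{h}+\kappa(\xi(-h),h),
\]
and the quotient is the mean of $\frac{d}{dt}f^-(\xi(t),h)$ over $[-h,0]$. This gives \eqref{local} with
\[
B=\frac{\partial f^-}{\partial y},\qquad
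G=\frac{\partial f^-}{\partial x}\rho(x)y(t)+B\big(\Lambda_1y(t+h)-P_1y(t)\big).
\]
At $h=0$ we have $\xi=a$, and $(\Lambda_1-P_1)y=0$ by \eqref{struct} and the skew-symmetry of $C_{ij}^k$. So \eqref{local} becomes \eqref{react0}. The assertion on $\Et_S$ follows from \eqref{fpm} and $L_d(\gamma_hz)=h\mathcal L(\xi(0),h)$.
\end{proof}

\subsection{The modified section and the energy balance}
On a groupoid, a modified equation must interpolate the arrows $g_k$ as well as the points $z_k$. It is therefore a section of the prolongation.

\begin{proposition}\label{p:mod}
Let $L_d$ be a discretization of $L$ and let $\iota_h$ define a discrete constraint. There is a family $S_h=(\sigma_h,X_h)$ of sections of $\mathcal{T}^{E_\Gamma}U$, smooth in $h$ and unique up to $O(h^\infty)$, whose flow satisfies
\begin{equation}\label{interp}
\gamma_h=\iota_h+O(h^\infty),\qquad \varphi_h=\Phi_h+O(h^\infty).
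\end{equation}
Moreover, $(\lambda_{S_h})_{|\Dc}=O(h^\infty)$ and $S_0=X_{nh}$.
\end{proposition}

\begin{proof}
For $z\in U$, consider the manifold
\[
\mathcal G_z=\{(g,w)\in\alpha^{-1}(\tau(z))\times U \mid \beta(g)=\tau(w)\}.
\]
Its tangent space at $(\epsilon(\tau(z)),z)$ is $\mathcal{T}_z^{E_\Gamma}U$. The curve $h\mapsto(\iota_hz,\Phi_hz)$ lies in $\mathcal G_z$ and starts at that point. So does the curve $h\mapsto(\gamma_hz,\varphi_hz)$ of any smooth family $S_h$. If the two curves agree up to $O(h^{k+1})$ for all $z$, their difference is $h^{k+1}Z(z)+O(h^{k+2})$ for a section $Z$ of $\mathcal{T}^{E_\Gamma}U$. On the other hand, adding $h^kZ$ to $S_h$ changes the second curve by $h^{k+1}Z+O(h^{k+2})$. By induction, \eqref{interp} determines a unique Taylor series for $S_h$, and Borel's lemma provides a smooth family with this series.

By \eqref{interp}, $h(\lambda_{S_h})_{|\Dc}=N_h^--N_h^+\circ\Phi_h^{-1}+O(h^\infty)=O(h^\infty)$. Finally, $\sigma_0=j(\cdot,0)$ is the inclusion. Thus $S_0$ is a SODE, and it equals $X_{nh}$ by Lemma \ref{l:local}.
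\end{proof}

\begin{definition}
We call $S_h$ the \emph{modified section} of $(L_d,\Mc^h,\Dc)$. The class of $\sigma_h$ in $E_\Gamma/\Dc$ is the \emph{slip}. The discrete constraint is \emph{horizontal for $L_d$} if the slip is $O(h^\infty)$.
\end{definition}

\begin{theorem}\label{t:balance}
Let $S_h=(\sigma_h,X_h)$ be the modified section of $(L_d,\Mc^h,\Dc)$, and put $\Et_h=\Et_{S_h}$ and $\lambda_h=\lambda_{S_h}$. Then $\Et_h=E_L+O(h)$ and
\begin{equation}\label{balance}
\Et_h(\Phi_hz)-\Et_h(z)=\int_0^h\pai{\lambda_h}{\sigma_h}(\varphi_tz)\,dt+O(h^\infty).
\end{equation}
Consequently, the following hold along any trajectory $z_{k+1}=\Phi_h(z_k)$ that stays in a compact set.
\begin{enumerate}
\item If the slip is $h^\ell s+O(h^{\ell+1})$, then
\[
\Et_h(z_k)-\Et_h(z_0)=h^{\ell+1}\sum_{m=0}^{k-1}\pai{\lambda_{nh}}{s}(z_m)+O(kh^{\ell+2}).
\]
\item If the constraint is horizontal, then $\Et_h(z_k)-\Et_h(z_0)=O(kh^N)$ for every $N$.
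\end{enumerate}
\end{theorem}

\begin{proof}
The expansion of $\Et_h$ follows from Lemma \ref{l:local}, and \eqref{balance} from Lemma \ref{l:noether} and \eqref{interp}. Since $\lambda_h$ annihilates $\Dc$ up to $O(h^\infty)$, the integrand is the pairing of $\lambda_h=\lambda_{nh}+O(h)$ with the slip, up to $O(h^\infty)$. Summing over the steps gives (1) and (2).
\end{proof}

\subsection{Horizontal discrete constraints}
Every SODE $X$ on $\Dc$ defines a candidate for the discrete constraint, namely $\gamma_h(U)$. We look for $X$ such that $\lambda_X\in\Dc^0$, that is, for a fixed point of the operator
\begin{equation}\label{T}
T_h(X)=X-\big(W^{-1}(\lambda_X)_{|\Dc}\big)^v,
\end{equation}
which takes SODEs to SODEs. We put
\[
X^{(0)}=X_{nh},\qquad X^{(n+1)}=T_h(X^{(n)}).
\]

If $L_d$ is symmetric, then $\F^-L_d^{-h}(g^{-1})=\F^+L_d^h(g)$. Also $\gamma_{-h}(z)=\gamma_h(\varphi_{-h}z)^{-1}$. So, for a fixed SODE $X$ and a fixed $z$, the function $m(h)=\F^-L_d^h(\gamma_hz)$ satisfies
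\begin{equation}\label{sym}
m(-h)=\F^+L_d^h(\gamma_h\varphi_{-h}z),\qquad \lambda_X(z)=\frac{m(h)-m(-h)}{h}.
\end{equation}
Hence $\lambda_X$ is even in $h$. With Lemma \ref{l:local}, this shows that for any discretization
\begin{equation}\label{first}
X^{(1)}-X^{(0)}=O(h^p).
\end{equation}

\begin{theorem}\label{t:formal}
Let $L_d$ be a discretization of $L$.
\begin{enumerate}
\item There is a family $X_h$ of SODEs, smooth in $h$ and unique up to $O(h^\infty)$, such that $(\lambda_{X_h})_{|\Dc}=O(h^\infty)$. It satisfies $X_h-X^{(n)}=O(h^{p(n+1)})$ for all $n$.
\item The maps $\iota_h=\gamma_h$ associated with $X_h$ define a horizontal discrete constraint, whose modified section is $X_h$.
\item If $\iota'_h$ defines another horizontal discrete constraint, then $\iota_h'=\iota_h\circ\psi_h+O(h^\infty)$ for a smooth family of fiber-preserving diffeomorphisms $\psi_h$ with $\psi_0=\mathrm{id}$.
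\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ and $X'$ be smooth families of SODEs with $X-X'=h^kY^v+O(h^{k+1})$. For $|t|\le |h|$, the corresponding curves $a(t)$ differ by $O(h^{k+1})$. By \eqref{eta}, so do the curves $\xi(t)$. Then \eqref{local} gives
\[
(\lambda_X-\lambda_{X'})_{|\Dc}=h^kWY+O(h^{k+1}),
\]
that is, $T_h(X)-T_h(X')=O(h^{k+1})$. Thus $T_h$ has exactly one fixed point among formal series in $h$, and it is the limit of the $X^{(n)}$. Borel's lemma gives $X_h$. If $L_d$ is symmetric, all the $X^{(n)}$ are even in $h$, so each iteration gains two orders. The estimate now follows from \eqref{first}.

(2) By \eqref{eta}, $\iota_h=\gamma_h$ defines a discrete constraint. By \eqref{lambda},
\begin{equation}\label{Npm}
N_h^+(z)=N_h^-(\varphi_hz)-h\,\lambda_{X_h}(\varphi_hz)_{|\Dc}.
\end{equation}
Hence $\Phi_h=\varphi_h+O(h^\infty)$, and $X_h$ is the modified section. Being a SODE, it has no slip.

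(3) Let $S'_h=(\sigma_h',X_h')$ be the modified section of $\iota_h'$. After changing it by $O(h^\infty)$ we may assume that $\sigma'_h$ takes values in $\Dc$. Then $\psi_h=\sigma_h'$ is a fiber-preserving diffeomorphism with $\psi_0=\mathrm{id}$, and $X_h''=(\psi_h)_*X_h'$ is a SODE. The maps $\gamma_t$ and the reaction forces of $S_h'$ are those of $X_h''$ composed with $\psi_h$. Proposition \ref{p:mod} gives $(\lambda_{X_h''})_{|\Dc}=O(h^\infty)$, so $X_h''=X_h+O(h^\infty)$ by (1). The claim follows from \eqref{interp}.
\end{proof}

The following proposition turns any approximate fixed point of $T_h$ into an integrator. Its constants are uniform in $X$, so $X$ may depend on $h$ in any way.

\begin{proposition}\label{p:approx}
Let $U\Subset U'\Subset\Dc$ be open and $K\subset U$ compact. Let $X$ be a SODE whose derivatives up to order four are bounded by a given constant on a given neighborhood of $\overline{U'}$. Put
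\[
\Delta=\sup_{U'}\big|(\lambda_X)_{|\Dc}\big|,\qquad \iota_h=\gamma_h,\qquad \Mc^h=\iota_h(U).
\]
There are $h_0,C>0$, independent of $X$, such that for $0<h<h_0$:
\begin{enumerate}
\item $\iota_h$ is an embedding, $(L_d,\Mc^h,\Dc)$ is regular, and for $z\in K$ there is a unique $\Phi_hz\in U$ such that $(\iota_hz,\iota_h\Phi_hz)$ solves \eqref{DLA};
\item $\operatorname{dist}(\Phi_hz,\varphi_hz)\le Ch\Delta$ and $|\Et_X(\Phi_hz)-\Et_X(z)|\le Ch\Delta$ for $z\in K$;
\item $|N_h^--\Leg|+|\Et_X-E_L|\le C(h^p+h\Delta)$ on $U$.
\end{enumerate}
In particular, as long as $z_k=\Phi_h^k(z_0)$ stays in $K$,
\begin{equation}\label{est}
|H(\mu_k)-H(\mu_0)|\le C(h^p+kh\Delta).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{fpm} and \eqref{eta}, the maps $N_h^\pm$ are $O(h)$-close to the embedding $\Leg$ in $C^1(U')$. For small $h$ they therefore embed $U$, and so does $\iota_h$. Moreover, $N_h^-(U)$ contains a fixed neighborhood of $\Leg(K)$. This proves (1).

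The first estimate in (2) follows from \eqref{Npm}, which holds for any SODE. Since $\sigma(z)=z\in\Dc$, Lemma \ref{l:noether} gives $|\Et_X(\varphi_hz)-\Et_X(z)|\le Ch\Delta$. The function $\Et_X$ has a bounded Lipschitz constant, and the second estimate follows.

For $p=1$, (3) follows from Lemma \ref{l:local}. Let $L_d$ be symmetric. By \eqref{sym},
\[
m(\pm h)=\tfrac12\big(m(h)+m(-h)\big)\pm\tfrac h2\lambda_X(z)=\F L(z)\pm\tfrac h2\lambda_X(z)+O(h^2).
\]
Restricting to $\Dc$ gives the estimate for $N_h^-$. It also shows that the integrand in \eqref{energy} is $\pai{\F L(\varphi_tz)}{\varphi_tz}+O(h^2+h\Delta)$. Next, the function $s\mapsto s^{-1}L_d^s(\gamma_s\varphi_{-s/2}w)$ is even, so $h^{-1}L_d(\gamma_hz)=L(\varphi_{h/2}z)+O(h^2)$. The midpoint rule then gives
\[
\Et_X(z)=E_L(\varphi_{h/2}z)+O(h^2+h\Delta).
\]
As $X(E_L)(z)=\pai{\lambda_X^0(z)}{z}=O(h+\Delta)$, this proves (3). Finally, $\mu_k=N_h^-(z_k)$, so (2) and (3) imply \eqref{est}.
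\end{proof}

Taking $X=X^{(n)}$ gives, after finitely many iterations, a discrete constraint with energy error $O(h^p+kh\cdot h^{p(n+1)})$. For $n=0$ it is the exact discrete constraint submanifold of \cite{AMM,McPe}.

\subsection{Conservation of the energy over exponentially long times}
Suppose now that $\Gamma$, $\Dc$, $R$ and $\mathcal L$ are real analytic, and fix a compact set $K\subset\Dc$. Choose a complexification of $\Dc$ with a Hermitian metric. Let $K_\varrho$ be the open $\varrho$-neighborhood of $K$ in it, and let $|\cdot|_\varrho$ be the supremum norm of vector fields on $K_\varrho$.

Cover $K$ by finitely many of the charts used above. There is $\varrho_0\in(0,1)$ such that $X_{nh}$, $W^{-1}$ and the functions in \eqref{eta} and \eqref{local} extend holomorphically, with bounded derivatives, to a neighborhood of the closure of $K_{\varrho_0}$ in the complexification of $E_\Gamma$, for small $h$. The identities that relate the local data in different charts are analytic, so they persist there. Hence \eqref{eta}, \eqref{local} and \eqref{T} define $T_h(X)$ for a holomorphic SODE $X$, independently of the chart.

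\begin{lemma}\label{l:contract}
There is $C_1\ge1$ with the following property. Let $0<\delta<\varrho\le\varrho_0$ and $0<h\le\delta/C_1$. Let $X$ and $X'$ be holomorphic SODEs on $K_\varrho$ with $|X-X_{nh}|_\varrho\le1$ and $|X'-X_{nh}|_\varrho\le1$. Then $T_h(X)$ and $T_h(X')$ are holomorphic on $K_{\varrho-\delta}$, and
\[
|T_h(X)-T_h(X')|_{\varrho-\delta}\le C_1\frac h\delta\,|X-X'|_\varrho .
\]
\end{lemma}

\begin{proof}
All constants in this proof are independent of $X$, $X'$, $\varrho$, $\delta$ and $h$. Put $b=|X-X'|_\varrho$ and fix $z\in K_{\varrho-\delta}$. For a constant $c_1>0$, one of the charts contains the coordinate ball of radius $2c_1\delta$ about $z$, and this ball lies in $K_\varrho$. Let $F$ and $F'$ be the fiber components of $X$ and $X'$. They are bounded by a constant. On the ball of radius $c_1\delta$, Cauchy's estimates give
\[
|DF|+|DF'|\le C/\delta,\qquad |D(F-F')|\le Cb/\delta .
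\]
If $C_1$ is large, the integral curves $a(t)$ and $a'(t)$ through $z$ stay in the smaller ball for $|t|\le h$. Since $h/\delta\le1$, Gronwall's inequality gives
\[
|a(t)-z|+|a'(t)-z|\le Ch,\qquad |a(t)-a'(t)|\le Chb\qquad (|t|\le h).
\]
By \eqref{eta}, the curves $\xi(t)$ and $\xi'(t)$ satisfy the same bounds for $-h\le t\le0$. Thus $T_h(X)$ and $T_h(X')$ are defined and holomorphic near $z$.

Now subtract the expressions \eqref{local} for $X$ and $X'$. The terms containing $G$ and $\kappa$ contribute $O(hb)$. In the first term,
\[
B(\xi,h)-B(\xi',h)=O(hb),\qquad B(\xi,h)=B(z,0)+O(h),
\]
and
\begin{align*}
F(a(t))-F'(a'(t))&=(F-F')(a(t))+F'(a(t))-F'(a'(t))\\
&=(F-F')(z)+O(hb/\delta).
\end{align*}
Since $F-F'$ takes values in $\Dc$, we obtain
\[
(\lambda_X-\lambda_{X'})(z)_{|\Dc}=W(z)(F-F')(z)+O(hb/\delta).
\]
The leading term cancels in \eqref{T}, which proves the lemma.
\end{proof}

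We can now prove the main result.

\begin{theorem}\label{t:main}
Let $(L,\Dc)$ be an analytic nonholonomic system on the Lie algebroid of $\Gamma$, let $L_d$ be any analytic discretization of $L$, and let $K\subset\Dc$ be compact. There are a neighborhood $U$ of $K$ and constants $c,C,h_0>0$ with the following property. For $0<h<h_0$ there is an analytic SODE $X_h$ near $\overline U$ such that, for $\iota_h=\gamma_h$ and $\Mc^h=\iota_h(U)$:
\begin{enumerate}
\item $(L_d,\Mc^h,\Dc)$ is a regular discrete nonholonomic Lagrangian system, and its evolution operator $\Phi_h$ is defined on $K$.
\item On $K$, $\operatorname{dist}(\Phi_hz,\varphi_hz)\le Ch\,e^{-c/h}$. Moreover, $X_h-X_{nh}=O(h^p)$, so the method has order $p$, and $X_h$ agrees to every order in $h$ with the family of Theorem \ref{t:formal}.
\item The function $\Et_h=\Et_{X_h}$ satisfies $|\Et_h-E_L|\le Ch^p$ on $U$ and
\[
|\Et_h\circ\Phi_h-\Et_h|\le Ch\,e^{-c/h}\quad\text{on }K.
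\]
\item For every solution $g_k=\iota_h(z_k)$ of \eqref{DLA}, as long as $z_k$ stays in $K$,
\[
|H(\mu_k)-H(\mu_0)|\le C\big(h^p+kh\,e^{-c/h}\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The field $X^{(1)}$ is holomorphic in $(z,h)$ on a fixed domain. By \eqref{first}, $|X^{(1)}-X^{(0)}|_{\varrho_0/2}\le C_2h^p$. Put
\[
\delta=eC_1h,\qquad \varrho_n=\frac{\varrho_0}{2}-n\delta,\qquad n_*=\Big\lfloor\frac{\varrho_0}{4\delta}\Big\rfloor ,
\]
and assume that $2C_2h^p\le1$. We claim that
\begin{equation}\label{geom}
|X^{(n+1)}-X^{(n)}|_{\varrho_n}\le C_2h^pe^{-n},\qquad 0\le n\le n_* .
\end{equation}
This holds for $n=0$. If it holds up to some $n<n_*$, summing shows that $X^{(n)}$ and $X^{(n+1)}$ are within $2C_2h^p\le1$ of $X_{nh}$ on $K_{\varrho_n}$. Lemma \ref{l:contract} then gives \eqref{geom} for $n+1$.

Let $X_h=X^{(n_*)}$. It is real at real points, it is holomorphic on $K_{\varrho_0/4}$, and $|X_h-X_{nh}|_{\varrho_0/4}\le2C_2h^p$. Since
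\[
X^{(n_*+1)}-X^{(n_*)}=-\big(W^{-1}(\lambda_{X_h})_{|\Dc}\big)^v,
\]
we get from \eqref{geom}
\[
\big|(\lambda_{X_h})_{|\Dc}\big|\le Ce^{-c/h}\quad\text{on }K_{\varrho_0/4},\qquad c=\frac{\varrho_0}{4eC_1}.
\]
Let $U$ and $U'$ be the sets of real points of $K_{\varrho_0/32}$ and $K_{\varrho_0/16}$. By Cauchy's estimates, the derivatives of $X_h$ are bounded on $K_{\varrho_0/8}$, uniformly in $h$. So Proposition \ref{p:approx} applies with $\Delta\le Ce^{-c/h}$. This proves everything except the last assertion of (2).

For that assertion, fix $N\ge1$ and repeat the induction, using $\delta=\varrho_0/(8N)$ in the first $N$ steps and $\delta=eC_1h$ in the others. Each of the first $N$ steps gains a factor $O(h)$, so $|X_h-X^{(N)}|_{\varrho_0/8}=O(h^{N+1})$. Now use Theorem \ref{t:formal}(1).
\end{proof}

When the energy is proper, the trajectories cannot leave $K$.

\begin{corollary}\label{c:compact}
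Suppose that $K=\{z\in\Dc\mid E_L(z)\le E_1\}$ is compact, and let $E_0<E_1$. For small $h$, every trajectory of the system of Theorem \ref{t:main} with $E_L(z_0)\le E_0$ is defined, and satisfies $H(\mu_k)=H(\mu_0)+O(h^p)$, for $kh\le e^{c/(2h)}$.
\end{corollary}

\begin{proof}
If $z_0,\dots,z_{k-1}\in K$, then $z_k\in U$ is defined. Theorem \ref{t:main}(3) gives $E_L(z_k)\le E_0+2Ch^p+Ce^{-c/(2h)}<E_1$, so $z_k\in K$. Now apply Theorem \ref{t:main}(4).
\end{proof}

\subsection{Holonomic constraints, reversibility and symmetries}
The systems of Theorem \ref{t:main} are discrete nonholonomic systems in the sense of \cite{IMMM}. In particular, they satisfy the discrete momentum equation and conserve horizontal momenta exactly \cite[Section 3.7]{IMMM}. The following properties are also exact.

\begin{proposition}\label{p:geom}
Let $\Mc^h$ be the submanifold defined by any of the iterates $X^{(n)}$, for instance that of Theorem \ref{t:main}.
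\begin{enumerate}
\item If $\Gamma'\rightrightarrows M$ is a Lie subgroupoid whose Lie algebroid contains $\Dc$, then $\Mc^h\subseteq\Gamma'$. If its Lie algebroid equals $\Dc$, then $\Mc^h$ is open in $\Gamma'$, and \eqref{DLA} are the discrete Euler--Lagrange equations of $(L_d)_{|\Gamma'}$.
\item If $L_d\circ i=L_d$, then $i(\iota_hz)=\iota_h(-\varphi_hz)$ wherever both sides are defined. Thus the discrete system is reversible.
\item If an automorphism $\Psi$ of $\Gamma$ preserves $L_d^h$ for all $h$, and its derivative $\Psi_*$ preserves $\Dc$, then $\Psi\circ\iota_h=\iota_h\circ\Psi_*$ wherever both sides are defined.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The curve $\gamma_t(z)$ starts at an identity and is tangent to the left translates of $\Dc$. Hence it stays in $\Gamma'$. In the second case $\dim\Mc^h=\dim\Gamma'$, and the two sets of equations coincide.

(2) The hypothesis implies that $L$ is even and that $\F^-L_d(g^{-1})=-\F^+L_d(g)$. Call a SODE reversible if $\varphi_t(-z)=-\varphi_{-t}(z)$. The field $X_{nh}$ is reversible. For a reversible $X$ we have $\gamma_t(-z)=\gamma_{-t}(z)$, and so $\gamma_h(-\varphi_hz)=\gamma_h(z)^{-1}$. Then \eqref{lambda} gives $\lambda_X(-z)=\lambda_X(z)$. Since $W$ is even, $T_h(X)$ is reversible. By induction, so is $X^{(n)}$.

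(3) The map $\Psi_*$ preserves $L$, $W$ and $X_{nh}$, and it commutes with $T_h$.
\end{proof}

For $\Gamma=Q\times Q$ and $\Dc=\ker df$, with $f$ a submersion, (1) says that $\Mc^h$ is given by $f(q_0)=f(q_1)$. The method is then the symplectic SHAKE algorithm for $L_d$ on each level set of $f$.

\begin{remark}\label{r:affine}
Theorem \ref{t:main} extends to affine constraints $Z+\Dc$, where $Z$ is a section of $E_\Gamma$ such that $\lvec Z(L_d)=\rvec Z(L_d)$. One works with SODEs on $Z+\Dc$. Their differences are still vertical lifts of maps into $\Dc$, so the operator $T_h$ and Lemma \ref{l:contract} are unchanged. By the invariance of $L_d$, the formula for $\frac{d}{dt}L_d(g(t))$ in Lemma \ref{l:noether} remains true if $a$ is replaced by $a-Z\in\Dc$. So it suffices to replace $\sigma$ by $\sigma-Z$ in \eqref{energy}. The quantity that is nearly conserved is then the moving energy $E_L-\pai{\F L}{Z}$ of \cite{FaSa}.
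\end{remark}

\section{Examples}

\subsection{The midpoint constraint on the pair groupoid}
Let $Q=\R^d$, $L=\frac12|\dot q|^2-V(q)$ and $\Dc=\ker\theta$, where $\theta$ is a smooth vector-valued $1$-form with pointwise independent components. Let $\Pi(q)$ be the orthogonal projector onto $(\Dc)_q$, and identify $\Dc^*$ with $\Dc$. We use the symmetric discretization
\[
L_d(q_0,q_1)=\frac{|q_1-q_0|^2}{2h}-\frac h2\big(V(q_0)+V(q_1)\big).
\]
With $v_k=(q_{k+1}-q_k)/h$, the first equation in \eqref{DLA} is
\begin{equation}\label{verlet}
\Pi(q_k)\big(v_k-v_{k-1}+h\nabla V(q_k)\big)=0 .
\end{equation}
Moreover, $\mu_k=\Pi(q_k)(v_k+\frac h2\nabla V(q_k))$ and $H(\mu_k)=\frac12|\mu_k|^2+V(q_k)$.

The standard discrete constraint is $\theta(\frac12(q_0+q_1))(q_1-q_0)=0$. Expanding it along a modified trajectory, at $q(t\pm h/2)$, gives
\[
\theta\dot q+h^2\Big(\tfrac18D\theta(\ddot q)\dot q+\tfrac1{24}\theta\,q^{(3)}\Big)=O(h^4).
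\]
We eliminate $\theta q^{(3)}$ by differentiating $\theta\dot q=O(h^2)$ twice. The slip is
\begin{equation}\label{slip}
\theta\dot q=h^2\Big(\tfrac1{12}\,d\theta(\dot q,\ddot q)+\tfrac1{24}\,D^2\theta(\dot q,\dot q)\dot q\Big)+O(h^4).
\end{equation}
The first term pairs the curvature of $\Dc$ with the acceleration, and so involves the potential. This is why a horizontal constraint has to depend on $L_d$.

The leading term of the slip is odd in the velocity, while $\lambda_{nh}$ is even. So the leading work in Theorem \ref{t:balance}(1) has zero mean for any invariant measure that is symmetric under $\dot q\mapsto-\dot q$. This agrees with the explanation in \cite{MoVer} of the good behavior on the usual test problems. On other orbits the mean need not vanish. Take $Q=\R^3$ and
\[
\theta=dz-(x^2+y^2-1)(x\,dy-y\,dx),\qquad V=\tfrac12(x^2+y^2)+z .
\]
The circle $(\cos t,\sin t,0)$ is a nonholonomic motion with reaction $\lambda_{nh}=\theta$. Along it \eqref{slip} equals $-h^2/4+O(h^4)$. In fact, if $2\sin(\vartheta/2)=h$, then
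\[
q_k=\Big(\cos k\vartheta,\ \sin k\vartheta,\ -\frac{kh^2}{4}\sin\vartheta\Big)
\]
is an exact solution of the midpoint scheme. Indeed, $\theta=dz$ at $q_k$ and $v_k-v_{k-1}+h\nabla V(q_k)=(0,0,h)$, which gives \eqref{verlet}. At the midpoints, $x^2+y^2-1=-h^2/4$ and $x\,\Delta y-y\,\Delta x=\sin\vartheta$, which gives the constraint. As $|\mu_k|$ is constant,
\[
H(\mu_k)-H(\mu_0)=-\frac{kh^2}{4}\sin\vartheta .
\]
This scheme is analytic and reversible. Yet at time $kh=h^{-2}$ its energy error is close to $1/4$, while the trajectory has stayed in a fixed compact set. So Theorem \ref{t:main} fails for the standard constraint.

\subsection{A multistep discrete constraint}
The iterates $X^{(n)}$ require derivatives of the potential. In practice one can read the same information from the points already computed. The idea is to impose the constraint along the interpolating curve rather than along the chord.

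Keep the setting of the previous subsection. Fix $\nu\ge1$ and put $N=2\nu-1$. Let $s_l$ and $w_l$ be the nodes and weights of the Gauss rule with $\nu$ nodes on $[0,1]$. Let $P_k(s)$ be the polynomial curve of degree at most $N$ with $P_k(j)=q_{k+j}$ for $j=1-N,\dots,1$. We complement \eqref{verlet} with
\begin{equation}\label{multi}
\sum_{l=1}^{\nu}w_l\,\theta(P_k(s_l))\,P_k'(s_l)=0 .
\end{equation}
For $\nu=1$ this is the midpoint constraint, which we use for the starting indices $0\le k<N-1$. Each step needs one evaluation of $\nabla V$.

\begin{theorem}\label{t:multi}
For every $\nu$ and every compact set $K\subset TQ$ there are $C,h_0>0$ such that the following holds for $0<h<h_0$. As long as $(q_k,v_k)$ stays in $K$, equations \eqref{verlet} and \eqref{multi} have a unique solution $v_k$ whose component normal to $\Dc$ has norm at most one, and
\[
|H(\mu_k)-H(\mu_0)|\le C\big(h^2+kh\cdot h^{2\nu}\big).
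\]
\end{theorem}

\begin{proof}
The curve $P_k-q_k$ is $h$ times a linear combination of $v_k,\dots,v_{k+1-N}$, and the Gauss rule integrates $P_k'$ exactly. So \eqref{multi}, divided by $h$, has the form
\begin{equation}\label{Psi}
\theta(q_k)v_k+h\,\Psi(q_k;v_k,\dots,v_{k+1-N};h)=0,
\end{equation}
with $\Psi$ smooth. Equation \eqref{verlet} gives the tangential part of $v_k$. The contraction principle applied to \eqref{Psi} gives the normal part, which is $O(h)$.

Let $X_h$ be the SODE of Theorem \ref{t:formal}, on a sufficiently large open set. For $z\in\Dc$ put
\[
\omega(z)=\frac{\tau(\varphi_hz)-\tau(z)}{h},
\]
so that $\omega(z)=z+O(h)$ in $C^1$. Define $z_k\in(\Dc)_{q_k}$ by $\Pi(q_k)\omega(z_k)=\Pi(q_k)v_k$, and put $e_k=|v_k-\omega(z_k)|$. The vector $v_k-\omega(z_k)$ is normal to $\Dc$, and $\mu_k=N_h^-(z_k)$.

\emph{Step 1: the points $z_k$ follow the flow.} We claim that
\begin{equation}\label{step1}
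|z_{k+1}-\varphi_hz_k|\le Che_k+O(h^\infty).
\end{equation}
The base point $q'$ of $\varphi_hz_k$ satisfies $|q'-q_{k+1}|=he_k$. By \eqref{verlet} and by $(\lambda_{X_h})_{|\Dc}=O(h^\infty)$,
\begin{align*}
\Pi(q_{k+1})\,\omega(z_{k+1})&=\Pi(q_{k+1})\big(v_k-h\nabla V(q_{k+1})\big),\\
\Pi(q')\,\omega(\varphi_hz_k)&=\Pi(q')\big(\omega(z_k)-h\nabla V(q')\big)+O(h^\infty).
\end{align*}
Since $\Pi(q_k)(v_k-\omega(z_k))=0$ and $q_{k+1}-q_k=O(h)$, the right-hand sides differ by $O(he_k)+O(h^\infty)$. The map $z\mapsto(\tau(z),\Pi(\tau(z))\omega(z))$ is $C^1$-close to the identity, so \eqref{step1} follows.

\emph{Step 2: the flow nearly satisfies the constraint.} Let $q(t)=\tau(\varphi_tz)$, and let $\hat q(t)$ be its interpolation polynomial at the times $jh$, $1-N\le j\le1$. On $[0,h]$ all derivatives of $\hat q$ are bounded, $\hat q-q=O(h^{N+1})$, and $\hat q-q$ vanishes at both ends. Because $X_h$ is a SODE on $\Dc$, we have $\theta(q)\dot q=0$. Integration by parts then gives
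\[
\frac1h\int_0^h\theta(\hat q)\dot{\hat q}\,dt=\frac1h\int_0^h\Big[(\theta(\hat q)-\theta(q))\dot{\hat q}-\Big(\frac{d}{dt}\theta(q)\Big)(\hat q-q)\Big]dt=O(h^{2\nu}).
\]
The Gauss rule computes this mean with error $O(h^{2\nu})$. Hence the left-hand side of \eqref{Psi} is $O(h^{2\nu})$ when each $v_{k-j}$ is replaced by $\omega(\varphi_{-jh}z_k)$.

\emph{Step 3: the normal errors are summable.} Subtract the relation of Step 2 from \eqref{Psi}. As $\theta(q_k)$ is injective on normal vectors,
\[
e_k\le Ch^{2\nu}+Ch\sum_{j=0}^{N-1}|v_{k-j}-\omega(\varphi_{-jh}z_k)| .
\]
By \eqref{step1}, each term of the sum is at most $C(e_k+\dots+e_{k+1-N})+O(h^\infty)$. For small $h$ we obtain
\[
e_k\le Ch^{2\nu}+Ch\,(e_{k-1}+\dots+e_{k+1-N}),\qquad k\ge N-1 .
\]
The case $\nu=1$ of the same argument gives $e_k\le Ch^2$ for $k<N-1$. Summing, we find $e_0+\dots+e_{k-1}\le C(h^2+kh^{2\nu})$ for small $h$.

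Finally, Lemma \ref{l:noether} and \eqref{step1} give
\[
|\Et_{X_h}(z_k)-\Et_{X_h}(z_0)|\le C(h^3+kh^{2\nu+1}).
\]
By Proposition \ref{p:approx}(3), $H(\mu_k)=\Et_{X_h}(z_k)+O(h^2)$. This proves the theorem.
\end{proof}

By \eqref{step1} and Step 3, the scheme has order two for every $\nu$. Already for $\nu=2$, the energy error remains $O(h^2)$ at the time $h^{-2}$ at which the midpoint scheme above has an error of order one. The same proof applies if \eqref{multi} is replaced by the exact line integral of $\theta$ along $P_k|_{[0,1]}$. That version coincides with SHAKE when $\theta$ is exact.

\subsection{Systems on Lie groups, action groupoids and Atiyah groupoids}
Consider the discrete Lagrangians used in \cite[Section 4]{IMMM} for the Suslov system, the Chaplygin sleigh, the Veselova system and the two-wheeled robot. Up to additive constants and constant factors, they are analytic discretizations in our sense. In all four cases the base $M$ is compact: it is a point, $S^2$ or a torus. So the sublevel sets of the energy in $\Dc$ are compact, and Corollary \ref{c:compact} applies. With the horizontal constraint, all trajectories with bounded initial energy nearly conserve it for exponentially long times. This includes the Veselova top with gravity, whose discrete Lagrangian in \cite{IMMM} is not reversible.

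For the ball of mass $m$ on a table rotating with angular velocity $\Omega$, the groupoid is $\R^2\times\R^2\times SO(3)$ and the constraint is affine. It equals $Z+\Dc$ with $Z=(\Omega(-y,x),0)$. The discrete Lagrangian of \cite{IMMM} is symmetric and invariant under rotations of the plane, so Remark \ref{r:affine} applies. The moving energy $E_L-m\Omega(x\dot y-y\dot x)$ is conserved up to $O(h^2)$ for exponentially long times, as long as the trajectory stays in a compact set.

\section{Conclusions and Future Work}
We have shown that the energy drift of a discrete nonholonomic system is the work of its constraint forces along the modified flow. The drift can be removed, to all orders and without changing the discrete Lagrangian or the variational principle, by a canonical choice of the discrete constraint. With this choice, discrete Lagrange--d'Alembert methods have the same long-time energy estimate as symplectic methods, which they contain as the holonomic case.

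Several questions remain.
\begin{itemize}
\item[-] The submanifold of Theorem \ref{t:main} is obtained after a number of iterations of order $1/h$ and is not given by a closed formula. Theorem \ref{t:multi} gives cheap approximations of any fixed order in flat space. Their analogues on groupoids, and their behavior at moderate step sizes, deserve study.
\item[-] Horizontality is sufficient for energy conservation, and we do not claim that it is necessary. The work in \eqref{balance} may be a total derivative for other reasons. The exact discrete energies of \cite{FeZe} could be examined from this point of view.
\item[-] Our results concern the energy and the horizontal momenta. They say nothing about other first integrals, or about the preservation of an invariant volume, which is also asked for in \cite{IMMM}.
\end{itemize}

\end{document}
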